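\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\MD}{{\mathit{MD}\pi}}
\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{conjecture}{Fast loops conjecture}

\begin{document}
\title{Counterexamples to the fast loops conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension at least three we find infinitely many Brieskorn singularities, pairwise inequivalent for the inner metric and not metrically conical, whose moderately discontinuous homotopy groups are those of a smooth germ. This disproves the fast loops conjecture. A further example shows that the conjecture fails even for Lipschitz normally embedded isolated hypersurface singularities.
\end{abstract}

\maketitle

\section{Introduction and main results}

Can homotopy theory decide whether a singularity is a metric cone? A subanalytic germ $(X,0)\subset(\C^N,0)$ has an \emph{outer metric}, restricted from $\C^N$, and an \emph{inner metric}, defined by lengths of paths in $X$. It is \emph{Lipschitz normally embedded} if the two are comparable. It is \emph{metrically conical} if it is inner bi-Lipschitz homeomorphic to the straight cone over its link $L$.

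The basic obstruction to being conical is a \emph{fast loop}: a family of essential loops at distance $t$ from the origin whose length is $o(t)$. Birbrair, Fernandes and Neumann \cite{BFN} found such loops in most weighted homogeneous surfaces. Birbrair, Neumann and Pichon \cite{BNP} proved that a normal surface singularity without fast loops is metrically conical.

Fast spheres of all dimensions are recorded by the \emph{moderately discontinuous homotopy groups} $\MD_k^b(X)$, $1\le b\le\infty$, of Fern\'andez de Bobadilla, Heinze and Pe Pereira \cite{BHP}, which accompany the homology theory of \cite{BHPS}. These groups are formed from families of $k$--spheres that are allowed jumps of size $o(t^b)$; we recall the definition in Section 2. For $b=\infty$ one gets $\pi_k(L)$, so there are natural homomorphisms
\[
h_b\colon\pi_k(L)\longrightarrow\MD_k^b(X).
\]
A fast loop gives an element of the kernel of $h_1$. For a cone over a closed manifold every $h_b$ is an isomorphism. The proposed converse goes back to Birbrair (see the open problems in \cite{BHP}). We state it with the strongest hypothesis, so that a counterexample also refutes the versions asking only for injectivity, or only for $b=1$.

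\begin{conjecture}
An isolated complex singularity is metrically conical if, for the inner metric, $h_b$ is an isomorphism for all $k\ge1$ and all $b\ge1$.
\end{conjecture}

For $n\ge3$ and $d\ge5$ prime to $6$, consider the $n$--dimensional normal germ
\[
X_d=\{(x,y,z)\in\C\times\C\times\C^{n-1}:x^2+y^3+z_1^d+\dots+z_{n-1}^d=0\}
\]
with its inner metric.

\begin{itheorem}\label{th:1}
There is a semialgebraic Lipschitz map $\Phi\colon(X_d,0)\to(\C^n,0)$ that induces isomorphisms
$\MD_k^b(X_d)\cong\MD_k^b(\C^n)=\pi_k(S^{2n-1})$
for all $k\ge1$ and $1\le b\le\infty$. In particular, every $h_b$ is an isomorphism for $X_d$.
\end{itheorem}

Thus the groups $\MD_k^b$ see nothing of $d$. The metric does see it.

\begin{itheorem}\label{th:2}
No $X_d$ is metrically conical, and $X_d$ is inner bi-Lipschitz homeomorphic to $X_{d'}$ only if $d=d'$.
\end{itheorem}

\begin{icorollary}
The fast loops conjecture fails for isolated hypersurface singularities in every dimension $n\ge3$. In these dimensions the inner moderately discontinuous homotopy groups do not even distinguish singular normal germs from smooth ones.
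\end{icorollary}

By \cite{BNP}, the bound $n\ge3$ is sharp for normal germs. Theorem \ref{th:2} is the easy half. It uses the rescaling of loops from \cite{BFN}, in the local form developed by Birbrair, Fernandes, Grandjean and O'Shea \cite{BFGO} and by Kerner and Mendes \cite{KM}. The latter already obtained non-conical germs whose links are spheres. What is new is that the whole system of groups, at every rate $b$, can be that of a cone.

The germs $X_d$ are not normally embedded, so one might hope to rescue the conjecture by assuming normal embedding, or by passing to the outer metric. Neither change helps.

\begin{itheorem}\label{th:3}
The isolated singularity $Y\subset(\C^5,0)$ with equation
\[
w(x_1^2+x_2^2+x_3^2)+x_1^3+x_2^3+x_3^3+y^3+w^4=0
\]
is Lipschitz normally embedded, and every $h_b$ is an isomorphism for both of its metrics. It is not metrically conical.
\end{itheorem}

In both examples the small cycles lie in the Milnor fibers of a transversal singularity whose monodromy $T$ has $T-1$ invertible over the integers. They are therefore essential locally, but collapsing them does not change the homology of the link. This cancellation is classical \cite{Mil}, and it also underlies the homology fiber bundles of Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CKSW}. Below a critical rate we compare the germ with a cone, and use simple connectivity to pass from homology to homotopy. From the critical rate on, we remove all jumps by averaging, after pushing the troublesome ones into a smooth subvariety.

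\section{Proofs}

We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g\lesssim f$. Distance in a germ is denoted by $\operatorname{dist}$. The inner metric is comparable to a subanalytic metric \cite{KO}, which we use whenever we define a set by distances. We freely use subanalytic triangulations, selections, neighborhood retractions and partitions of unity \cite{vdD}.

We first recall the definition from \cite{BHP}. For a compact polyhedron $P$, let $C(P)$ be the germ at the vertex of $\{(tv,t):v\in P,\ t\ge0\}$. A \emph{weak $b$--map} $\varphi\colon C(P)\to X$ consists of a finite closed subanalytic cover $\{C_j\}$ and continuous subanalytic \emph{branches} $\varphi_j\colon C_j\to X$ such that
\[
|\varphi_j|\asymp t,\qquad \operatorname{dist}(\varphi_i,\varphi_j)=o(t^b)\ \text{ on }C_i\cap C_j .
\]
By curve selection, it does not matter whether the last condition is imposed uniformly or along subanalytic arcs. For $b=\infty$ it means equality. Two weak $b$--maps are \emph{$b$--close} if their branches together form a weak $b$--map.

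Fix a subanalytic base arc $p(t)$ with $|p(t)|\asymp t$. The group $\MD^b_k(X)$ consists of the weak $b$--maps $C(I^k)\to X$ that are $b$--close to $p$ on $C(\partial I^k)$, modulo weak $b$--homotopies $C(I^k\times I)\to X$ with the same boundary condition. Note that $b$--close maps are $b$--homotopic: jump from one to the other at time $1/2$.

Let $q\ge1$ be rational. We say that $U\subset X$ \emph{has averages in} $Z\subset X$ if the following holds for some $\kappa>0$. To each probability measure on points $p_0,\dots,p_N\in U$ at mutual distance $\le\delta\le\kappa|p_0|^q$ there is assigned a point of $Z$ at distance $O(\delta)$ from $p_0$. For each $N$, this point depends continuously and subanalytically on the points and their weights. In particular the average of a single point is that point.

\begin{lemma}\label{le:1}
Let $U_1,\dots,U_m,A$ be open subanalytic subsets of $X-\{0\}$, and let $K\subset X$ be subanalytic. Suppose that, for some $\kappa>0$:
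\begin{enumerate}
\item[(a)] every ball $B(p,\kappa|p|^q)$ of $X$ lies in one of $U_1,\dots,U_m,A$;
\item[(b)] each $U_i$ has averages in $X$, and $K$ has averages in $K$;
\item[(c)] there is a continuous subanalytic homotopy $H_s\colon A\to X$ with $H_1=\mathrm{id}$, $H_0(A)\subset K$ and $|H_sp|\asymp|p|$, such that
$\operatorname{dist}(H_sp,H_sp')\lesssim\operatorname{dist}(p,p')$
whenever $p'\in B(p,r)\subset A$ and $r\le\kappa|p|^q$.
\end{enumerate}
Then $h_b$ is an isomorphism for all $k\ge1$ and $b\ge q$.
\end{lemma}

\begin{proof}
Let $\varphi\colon C(I^k)\to X$ be a weak $b$--map that is $b$--close on the boundary to a weak $\infty$--map $\varphi_0$. We show that $\varphi$ is $b$--homotopic, relative to the boundary, to a continuous extension of $\varphi_0$. Applied to loops this gives surjectivity, and applied to homotopies it gives injectivity. We work off the vertex, since continuity there follows from $|\varphi_j|\asymp t$. By subanalyticity, all jumps are at most $\delta=t^{b'}$ for some rational $b'>b$.

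First we pass to an open cover. Extend each branch, including $\varphi_0$, by a retraction of a neighborhood onto its domain. Restrict the extension to the interior of the set on which it is within $2\delta$ of all the original values. This interior contains the original domain, because the original cover is finite and closed. Then delete a small closed neighborhood of the boundary from the domains of all branches but $\varphi_0$.

We now have branches on open sets $O_j$, with jumps $O(\delta)$, and $\varphi$ is single-valued near the boundary. Shrinking such an open cover to a closed one gives a weak $b$--map again, so we may work with open covers from now on.

Let $T_i$ be the closure of the set of points at which some value $p$ of $\varphi$ satisfies $B(p,\kappa|p|^q)\subset U_i$. Define $T_A$ in the same way. By (a) these sets cover the domain. Since $\delta=o(t^q)$, all values lie in $U_i$ on a neighborhood $V_i$ of $T_i$. This remains true if the values are moved by $O(\delta)$.

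Take a partition of unity $\lambda_j$ subordinate to the $O_j$. On $V_1$ add a new branch, the average of the $\varphi_j$ with weights $\lambda_j$, and delete $T_1$ from every $O_j$. The new map is within $O(\delta)$ of the old one. It is single-valued on $T_1$, and it is unchanged wherever the old one was single-valued. Repeat this for $T_2,\dots,T_m$. The closure $D$ of the set where $\varphi$ is still multivalued now lies in $T_A$ and misses the boundary.

Choose a neighborhood $W$ of $D$ whose closure misses the boundary, so small that every value $p$ over $\overline W$ satisfies $B(p,\kappa|p|^q/2)\subset A$. Choose a continuous subanalytic function $\chi$, with values in $[0,1]$, equal to $1$ off $W$ and to $0$ on an open neighborhood $W'$ of $D$. By (c), the branches
\[
H_{1-s+s\chi}\circ\varphi_j,\qquad 0\le s\le1,
\]
form a weak $b$--homotopy, which we take to be stationary off $W$. Here it matters that $\chi$ is a function on the domain, so that the same map $H$ is applied to all values at a given point.

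At $s=1$ the map is still single-valued off $D$, and all its values over $W'$ lie in $K$. Replace it on $W'$ by the average in $K$ of its branches. This changes nothing on $W'-D$, so the result is continuous everywhere.
\end{proof}

Taking $q=1$ and $U_1=\C^n-\{0\}$, we recover $\MD^b_k(\C^n)=\pi_k(S^{2n-1})$ for all $b\ge1$.

\begin{lemma}\label{le:2}
The germ $X_d$ satisfies the hypotheses of Lemma \ref{le:1} with $q=d/3$.
\end{lemma}

\begin{proof}
Put $F(z)=\sum z_i^d$, $\xi=|x|^{2/3}$, $\rho=\max(\xi,|y|)$ and $t=|p|$. On $X_d$ we have $t\asymp|y|+|z|$. For a small $c>0$ set
\begin{gather*}
U_1=\{2\xi>\max(|y|,c|z|^q)\},\qquad U_2=\{2|y|>\max(\xi,c|z|^q)\},\\
A=\{\rho<2c|z|^q\},\qquad K=\{x=y=0,\ F(z)=0\}.
\end{gather*}
Put $R=\rho+t^q$. Since $d>3$, we have $t^{d-1}=o(R^2)$. So along a path in $X_d$ of length $\delta\le\kappa t^q$ starting at $p$, the equation of $X_d$ gives
\begin{equation}\label{eq:1}
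|\Delta(x^2)|\lesssim R^2\delta+t^{d-1}\delta\lesssim R^2\delta\le\kappa R^3 .
\end{equation}
Hence $\xi$, $|y|$ and $|z|^q$ change by at most $O(\kappa^{1/3}R)$. It follows that, for small $\kappa$, the ball $B(p,\kappa t^q)$ lies in $A$ if $\rho\le c|z|^q$. Otherwise it lies in $U_1$ or $U_2$, according as $\rho=\xi$ or $\rho=|y|$. This proves (a).

On $U_1$ we have $|x|^2\asymp R^3$. Average the coordinates $(y,z)$ linearly, and take the solution $x$ nearest to the $x$--coordinate $x_0$ of $p_0$. By \eqref{eq:1} the ratios $x_i/x_0$ are near $1$, so the result does not depend on which point is called $p_0$. Over the segment from $(y_0,z_0)$ to the average, this solution has gradient $O(R^{1/2})$. So the segment lifts to a path of length $O(\delta)$.

On $U_2$ we have $|y|\asymp R$. Average $(x,z)$ linearly and take the solution $y$ nearest to $y_0$. Again the choice of $p_0$ does not matter. Put $\eta=\max|x_i-x_0|\le\delta$, and let $M\asymp R^2\delta$ be the bound in \eqref{eq:1}. We claim that
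\[
\eta\,(|x_0|+\eta)\lesssim M .
\]
If $|x_0|^2\le2M$, this holds because all $|x_i|^2\le3M$. Otherwise $x^2/x_0^2$ stays within $1/2$ of $1$ along a short path from $p_0$ to $p_i$. Then $x_i/x_0$ is the principal square root, so $|x_i-x_0|\le M/|x_0|\le|x_0|/2$, and the claim follows.

Consequently the total variation of $x^2+F$ along the segment from $(x_0,z_0)$ to the average is $O(R^2\delta)$. This is small compared with $|y_0|^3$, so the segment lifts to a path on which $y$ has variation $O(\delta)$. Thus $U_2$ has averages.

On $K$, which is a cone over a closed manifold, we take the point of $K$ nearest to the linear average. This proves (b).

On $A$ we have $|F(z)|<16c^3|z|^d$. Since $F$ has an isolated critical point and $c$ is small, the implicit function theorem gives a unique point $z_s$ near $z$ on the line $z+\C\,\overline{\nabla F(z)}$ with $F(z_s)=s^6F(z)$. The map $z\mapsto z_s$ is semialgebraic and positively homogeneous of degree one, with bounded derivative. So $H_s(x,y,z)=(s^3x,s^2y,z_s)$ satisfies (c). We note for later use that $|z_s-z|\lesssim c^3|z|$, with a constant independent of $c$.
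\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Keep $q=d/3$, and let $\Omega=X_d\cap\{|y|>2|z|^q\}$. On $\Omega$ we have $|F|\le|y|^3/8$. Using the principal square root, put
\[
u=-\frac xy\Bigl(1+\frac F{y^3}\Bigr)^{-1/2},\qquad
\tau=\bigl(|y|-2|z|^q\bigr)\frac u{|u|},
\]
so that $u^2=-y$. Extend $\tau$ by zero outside $\Omega$, and let $\Phi=(\tau,z)$. Since $2\,d\arg u=d\arg y$, the map $\Phi$ is Lipschitz for the inner metric. Also $|\Phi(p)|\asymp|p|$. So $\Phi$ induces homomorphisms of all the groups, commuting with the $h_b$.

The map $\Phi$ sends $\Omega$ homeomorphically onto $\{\tau\ne0\}$. The inverse is given by
\begin{equation}\label{eq:2}
u=\bigl(|\tau|+2|z|^q\bigr)^{1/2}\frac\tau{|\tau|},\qquad y=-u^2,\qquad x=u^3\Bigl(1+\frac F{y^3}\Bigr)^{1/2}.
\end{equation}
Hence $\Phi$ induces a map of degree $\pm1$ from the link of $X_d$ to $S^{2n-1}$. Each of the exponents $2$ and $3$ is prime to all the others, so the link is a homology sphere. As $n\ge3$, it is simply connected \cite{Bri,Mil}. Thus $\Phi$ induces isomorphisms for $b=\infty$. By Lemmas \ref{le:1} and \ref{le:2}, it does so for all $b\ge q$.

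For $b<q$ we use the estimate
\begin{equation}\label{eq:3}
\operatorname{dist}(p,p')\lesssim|\Phi(p)-\Phi(p')|+t^q\qquad(|p|,|p'|\le t).
\end{equation}
To prove it, suppose first that $|y|<4t^q$ at $p$. Keep $z$ fixed and move $y$ radially until $|y|=4t^q$, choosing $x$ continuously. The path traced by $x$ has size $O(t^{d/2})$ and is semialgebraic of bounded complexity, so its length is $O(t^{d/2})$. Hence, at a cost $O(t^q)$, we may assume that both points lie over $\{|\tau|\ge2t^q,\ |z|\le t\}$. Any two points of this set are joined in it by a path of length comparable to their distance. The map \eqref{eq:2} has bounded derivative there, and \eqref{eq:3} follows.

Now define a piecewise continuous map $\Psi\colon\C^n\to X_d$. On $\{|\tau|\ge|z|^q\}$ use \eqref{eq:2}. On $\{|\tau|\le|z|^q\}$ put $\Psi(\tau,z)=(\sqrt{-F(z)},0,z)$, choosing a continuous square root on each of the two closed sets $\pm\operatorname{Im}F\ge0$. Every branch satisfies
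\[
|\Psi(a)|\asymp|a|,\qquad|\Phi\Psi(a)-a|\lesssim|a|^q .
\]
Since $t^q=o(t^b)$, estimate \eqref{eq:3} shows that composition with $\Psi$ takes weak $b$--maps to weak $b$--maps. It also shows that $\Psi\Phi\varphi$ is $b$--close to $\varphi$, and likewise $\Phi\Psi\psi$ is $b$--close to $\psi$. Thus $\Psi$ induces the inverse of $\Phi_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Call $\beta>1$ \emph{tame} for a germ if every sequence of loops, at distances $t_j\to0$ from the origin and of lengths $O(t_j^\beta)$, can be contracted in sets of diameter $o(t_j)$. This property is invariant under inner bi-Lipschitz homeomorphisms of germs. For a cone over a closed manifold, every $\beta>1$ is tame. It therefore suffices to show that $\beta$ is tame for $X_d$ exactly when $\beta>d/3$.

Let $\gamma=(\gamma_1,\gamma_2)$ be a smooth essential loop in the punctured torus $\Gamma=\{x^2+y^3+1=0\}$. The loop
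\[
\gamma_t=(t^{d/2}\gamma_1,\ t^{d/3}\gamma_2,\ t,0,\dots,0)
\]
in $X_d$ has length $O(t^{d/3})$. Within distance $\epsilon t$ of it, for a small fixed $\epsilon$, the function $F/t^d$ is near $1$. So $(x,y,z)\mapsto(xF^{-1/2},yF^{-1/3})$ maps this neighborhood continuously to $\Gamma$, and it takes $\gamma_t$ to $\gamma$. Hence $\gamma_t$ does not contract there, and no $\beta\le d/3$ is tame.

If $\beta>d/3$, each loop of the sequence eventually lies in one of the balls of Lemma \ref{le:1}(a). In $U_1$ or $U_2$ it contracts by averaging with one of its own points. In $A$ we first apply $H_s$ and then average in $K$, which uses a set of diameter $O(c^3t_j)+o(t_j)$. Since $c$ may be taken arbitrarily small, $\beta$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Write the equation of $Y$ as $f=f_3+w^4$, and let $Z=\{f_3=0\}$. We have $\partial f_3/\partial x_i=x_i(2w+3x_i)$. So at a critical point of $f_3$ or of $f$ we have $y=0$, and each $x_i$ is $0$ or $-2w/3$. The $w$--derivative then shows that $Z$ is singular exactly along the $w$--axis, and that the origin is an isolated singular point of $Y$.

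Put $g(u)=u\sqrt{1+u}$ for small $u$. Near the axis the functions $\tilde x_i=w\,g(x_i/w)$, $y$, $w$ are bi-Lipschitz coordinates, and
\begin{equation}\label{eq:4}
f=w\sum\tilde x_i^2+y^3+w^4=w^3\bigl(G(x/w,y/w)+w\bigr),\qquad G(u,v)=\sum g(u_i)^2+v^3 .
\end{equation}
Here $G$ is the Brieskorn singularity with exponents $(2,2,2,3)$. Its link is a homotopy $5$--sphere, and its Milnor fiber has $H_3$ of rank two \cite{Bri,Mil}. Let $\epsilon_0$ be a small Milnor radius for $G$.

\smallskip\noindent\emph{$Y$ is normally embedded.}
Let $p,p'\in Y$, and put $\ell=|p-p'|$ and $t=\max(|p|,|p'|)$. If $\ell\gtrsim t$, join the points through the origin. So assume that $\ell/t$ is small. Outside a conical neighborhood of the axis, $Y$ is a graph of bounded slope in balls of radius comparable to $t$, and there is nothing more to prove.

Near the axis, $Y$ is given by $\sum\tilde x_i^2=-y^3/w-w^3$, and both sides have bounded second derivatives. Join $p$ to $p'$ by a segment in the coordinates $(\tilde x,y,w)$, with parameter $s\in[0,1]$. Let $e(s)$ be the right side minus the left side. Then $e(0)=e(1)=0$, and so $|e|\lesssim\ell^2$. Choose a unit vector $a\in\mathbb R^3$ with $\sum a_i\tilde x_i(1)=0$; this imposes only two real linear conditions. Put $m(s)=\sum a_i\tilde x_i(s)$, so that $|m|\lesssim\ell$.

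Replacing $\tilde x(s)$ by $\tilde x(s)+\lambda a$ gives a point of $Y$ if $\lambda^2+2m\lambda=e$. Take a continuous solution $\lambda(s)$ with $\lambda(0)=0$. Then $\lambda(1)=0$, because both roots vanish at $s=1$. The path $\lambda$ has size $O(\ell)$ and is semialgebraic of bounded complexity, so it has length $O(\ell)$. We have joined $p$ to $p'$ in $Y$ by a path of length $O(\ell)$. From now on we use the outer metric.

\smallskip\noindent\emph{$Y$ is not conical.}
By \eqref{eq:4}, the part of $Y$ where $|w-t|<t/2$ and $|(x,y)|\le\epsilon_0|w|$ is the product of a disc and the Milnor fiber of $G$. By weighted homogeneity, a nonzero class in its $H_3$ is represented in the slice $w=t$ by a cycle with $|x|\lesssim t^{3/2}$ and $|y|\lesssim t^{4/3}$. This cycle has diameter $o(t)$, and it does not bound in a ball of radius comparable to $t$. That is impossible at distance comparable to $t$ from the vertex of a cone over a closed manifold.

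\smallskip\noindent\emph{The rates $b\ge3/2$.}
We apply Lemma \ref{le:1} with $q=3/2$, a small $c>0$, and
\[
U_1=Y\cap\{2|x|>c|w|^{3/2}\},\quad A=Y\cap\{|x|<c|w|^{3/2}\},\quad K=Y\cap\{x=0\}.
\]
Since $t=|p|\asymp|x|+|w|$ on $Y$, condition (a) holds.

On $U_1$ we have $|x|\gtrsim t^{3/2}$. If $|x|\le|w|/3$, the $x$--derivatives give $|\nabla f|\gtrsim t|x|$. Otherwise we are away from the axis and $|\nabla f|\gtrsim t^2$. The second derivatives of $f$ are $O(t)$. Hence nearest point projection to $Y$ is well defined and continuous within a small multiple of $t^{3/2}$ from $U_1$. Applied to linear averages, it gives averages in $Y$. The same works for $K$, which is the curve $y^3+w^4=0$, with sheets at distance comparable to $t^{4/3}$ from each other. This gives (b).

On $A$ we have $|y^3+w^4|\lesssim c^2|w|^4$. Define $H_s$ by keeping $w$ fixed and putting
\[
\tilde x\mapsto s\tilde x,\qquad y\mapsto y\bigl(s^2-(1-s^2)w^4/y^3\bigr)^{1/3},
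\]
with the cube root near $1$. This multiplies both $\sum\tilde x_i^2$ and $y^3+w^4$ by $s^2$, so it preserves $Y$. The formula has bounded derivative on an ambient neighborhood of $A$ of width comparable to $t^{3/2}$. This gives (c). So $h_b$ is an isomorphism for $b\ge3/2$.

\smallskip\noindent\emph{The rates $b<3/2$.}
Lemma \ref{le:1} also applies to the cone $Z$, with $q=1$. Take $U_1=Z\cap\{2|x|>c|w|\}$ and $A=Z\cap\{|x|<c|w|\}$, let $K$ be the axis, and let $H_s(\tilde x,y,w)=(s^3\tilde x,s^2y,w)$. So every $h_b$ is an isomorphism for $Z$.

At each nonzero point of $Z$, the first or the second derivative of $f_3$ in one of the directions $x_1,x_2,x_3,y$ is nonzero. Indeed, if these first derivatives all vanish, then $\partial^2f_3/\partial x_1^2=\pm2w\ne0$. On $Y\cup Z$ both $f$ and $f_3$ are $O(t^4)$. A monic cubic $P$ with $|P(0)|\lesssim t^4$, and with $|P'(0)|\gtrsim t^2$ or $|P''(0)|\gtrsim t$, has a root of size $O(t^{3/2})$. Hence each point of $Y$ can be moved into $Z$, and each point of $Z$ into $Y$, by changing one of these four coordinates by $O(t^{3/2})$.

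Make such a choice subanalytically along each branch of a weak $b$--map. Triangulate the domain so that on each open simplex the chosen coordinate is fixed and the chosen root is continuous. The root extends continuously to the closed simplex, because its set of limit values at a boundary point is both connected and finite. So for $b<3/2$ every weak $b$--map into $Y$ is $b$--close to one into $Z$, and conversely.

This gives isomorphisms $\MD_k^b(Y)\cong\MD_k^b(Z)$ compatible with lowering $b$. It therefore remains only to treat $b=1$. Take a semialgebraic, positively homogeneous retraction of a conical neighborhood of $Z-\{0\}$ onto $Z-\{0\}$. Its restriction $r\colon Y-\{0\}\to Z-\{0\}$ satisfies $|r(p)-p|=o(|p|)$, so it induces the above isomorphism for $b=1$. We must show that $r$ induces a homotopy equivalence of links.

Let $S=\{\max(|(x,y)|/\epsilon_0,|w|)=1\}$ and $L_\epsilon=S\cap\{f_3+\epsilon w^4=0\}$. Then $L_0$ is a link of $Z$, and for small $\epsilon>0$ the set $L_\epsilon$ is a rescaled link of $Y$. Put
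\[
\mathcal L=\bigcup_{0\le\epsilon'\le\epsilon}L_{\epsilon'}\times\{\epsilon'\}.
\]
For small $\epsilon$, the inclusion $L_0\subset\mathcal L$ is a homotopy equivalence, by semialgebraic triangulation. The retraction gives a homotopy inverse to it. So it suffices to prove that $L_\epsilon\subset\mathcal L$ is a homotopy equivalence.

Divide these spaces into an outer part, where $|(x,y)|=\epsilon_0$, and an inner part, where $|w|=1$. The outer parts, with their boundaries, form a trivial family by Ehresmann's theorem. The inner part of $\mathcal L$ is homotopy equivalent to that of $L_0$, which is the product of the circle $|w|=1$ and a cone.

By \eqref{eq:4}, the inner part of $L_\epsilon$ is given by $G=-\epsilon w$, so it is the Milnor tube $\{|G|=\epsilon\}$. This tube is homotopy equivalent to the complement of the link of $G$ in $S^7$. By Alexander duality it is a homology circle, and $w$ induces an isomorphism on its homology. The Mayer--Vietoris sequence now shows that $L_\epsilon\subset\mathcal L$ is a homology equivalence.

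Finally, links of hypersurfaces in $\C^5$ are simply connected, whether or not the singularity is isolated \cite[Theorem 5.2]{Mil}. Whitehead's theorem completes the proof.
\end{proof}

\end{document}
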